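\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\B{\mathcal{B}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem*{definition}{Definition}

\begin{document}

\title[Short decompositions of separable states]{Short decompositions, noise, and the length of separable states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The length of a separable state on $\B(\C^m\otimes\C^n)$ is the least number of pure product states of which it is a convex combination. For $m\le n$, Carath\'eodory's theorem bounds the length by $m^2n^2$, while a count of parameters suggests the order $m^2n$. We prove that noise closes this gap: after the first subsystem is depolarized by an amount $\eps$, every separable state has an exact decomposition with at most $Cm^2n/\eps^2$ terms, where $C$ is an absolute constant. For fixed $\eps$ this order is optimal for almost every state. If the separable noise may be chosen freely, then $\lceil m^2n/\eps\rceil$ terms suffice. For $m=n=d$ and $\eps\le c(\log d)^{-5}$ we construct states that need $c\min(d^4,d^3/\eps)$ terms whatever the separable noise, so the second bound is sharp in both $d$ and $\eps$. We give applications to the volume of the set of states of bounded length and to entanglement breaking channels, and we extend the upper bounds to any fixed number of parties.
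\end{abstract}

\maketitle

\section{Introduction}

To exhibit a state on $\B(\C^m\otimes\C^n)$ as separable is to write it as a convex combination of pure product states. The least possible number of terms is the \emph{length} of the state, introduced by DiVincenzo, Terhal, and Thapliyal \cite{DiV} under the name optimal ensemble cardinality. It measures the size of the shortest such proof of separability. For an entanglement breaking channel, the corresponding number is the least number of rank one Kraus operators \cite{HSR,PPPR}. This article is about how large the length can be.

Write $S$ for the set of separable states and $S_k$ for the set of those of length at most $k$, and suppose that $m\le n$. Alfsen and Shultz \cite{AS} studied $S_k$ for $k\le n$, where a generic state has just one decomposition. For general states there are two standard bounds. Carath\'eodory's theorem gives $S_k=S$ for $k=m^2n^2$, cf. \cite{Horodecki}. On the other hand, a pure product state together with its weight depends on only $2m+2n-3$ real parameters, so almost every separable state has length at least
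\begin{equation}\label{count}
\frac{m^2n^2}{2m+2n-3}\ \ge\ \frac{m^2n}{4};
\end{equation}
see Lockhart \cite{Lockhart} and Chen and Djokovi\'c \cite{CD}. For $m=n=d$ the two bounds have orders $d^4$ and $d^3$. Chen and Djokovi\'c \cite{CD,CD2} computed in small systems the first $k$ for which $S_k$ has interior points, and Ha and Kye \cite{HaKye} found states of length $10$ for $m=n=3$, where the count gives $9$. Computations of dimension do not tell us which states lie in $S_k$, or how much of $S$ they fill.

We show that the count of parameters gives the right order for \emph{every} separable state, once a fixed amount of noise has acted on it. Let
$$D_\eps(\rho)=(1-\eps)\rho+\eps\,\frac Im\otimes\rho_B$$
be the result of depolarizing the first subsystem. Theorem \ref{main} says that for each $\rho\in S$, the state $D_\eps(\rho)$ has length at most $Cm^2n/\eps^2$. The decomposition is exact, nothing is assumed about $\rho$, and there is no logarithmic factor. It follows that $S_k$, which has volume zero for $k<m^2n/4$, has nearly the volume radius of $S$ when $k$ is a large constant multiple of $m^2n$ (Corollary \ref{volume}).

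We then let the noise be any separable state, as in the definition of robustness by Vidal and Tarrach \cite{VT}. Here $\lceil m^2n/\eps\rceil$ terms are enough (Theorem \ref{free}). The proof rests on an identity that deletes one term from a decomposition by moving the others. Like Carath\'eodory's argument it uses a linear dependence, but the dependence is in a space of dimension $m^2n$ instead of $m^2n^2$.

Noise cannot be dispensed with. In Theorem \ref{lower} we find states for $m=n=d$ whose length remains at least $c\min(d^4,d^3/\eps)$ after they are mixed with a fraction $\eps\le c(\log d)^{-5}$ of any separable state. Thus each of the two standard bounds is correct in its own range. Carath\'eodory's order $d^4$ survives noise of size $1/d$, and the order $d^3$ holds at constant noise. In Section \ref{parties} we extend both upper bounds to several parties.

Two matters are left unsettled. For depolarizing noise we show only that the dependence on $\eps$ lies between $\eps^{-1}$ and $\eps^{-2}$. Also, our results shorten the decompositions of states already known to be separable; they do not provide the simple test for separability asked for in \cite{AS}.

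The proof of Theorem \ref{main} combines two known techniques. One is the barrier method of Batson, Spielman, and Srivastava \cite{BSS}, in the randomized form of Lee and Sun \cite{LeeSun}. The other is Kashin's expansion with bounded coefficients \cite{Kashin,LV}, which we obtain by the small ball method of Koltchinskii and Mendelson \cite{KM}. Aubrun and Lancien \cite{AL} constructed a related system of $O(m^2)$ rank one operators. The barrier method by itself yields approximations. To get an equality, we keep the error in a separable operator of small length, and at each step we choose new expansions that avoid the parts of this operator that are close to losing positivity.

\section{Background: length, and three standard estimates}

We fix notation, and state the results from probability and combinatorics that will be used.

\begin{notation}
States are identified with density matrices, and $xx^*$ is the rank one operator associated with a column vector $x$. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm, and $\rho_B$ for the partial trace of $\rho$ over $\C^m$. Logarithms are natural.
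\end{notation}

\begin{definition}
An operator $\sigma$ on $\C^m\otimes\C^n$ is \emph{separable} if it is a finite sum of terms $xx^*\otimes yy^*$. The least number of terms is its \emph{length} $L(\sigma)$.
\end{definition}

The length is subadditive and is unchanged by multiplication by a positive scalar. It does not increase under $\sigma\mapsto(I\otimes T)\sigma(I\otimes T)^*$, and $L(xx^*\otimes Y)\le n$ for all $Y\ge0$. The formula for $D_\eps$ defines a linear map on all operators.

The first estimate is Gaussian hypercontractivity \cite[Chapter 5]{Janson}. If $q$ is a real polynomial of degree at most $r$ in independent real Gaussian variables, then
\begin{equation}\label{hyper}
\E q^4\le 9^r(\E q^2)^2.
\end{equation}

The second is the Vapnik--Chervonenkis inequality for half-spaces \cite[Section 8.3]{Vershynin}. There is an absolute constant $C_0$ such that if $X_1,\ldots,X_N$ are independent random vectors in $\R^r$ with common law $\mu$, then
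\begin{equation}\label{vc}
\E\sup_{H}\Bigl|\frac{\#\{l\mid X_l\in H\}}N-\mu(H)\Bigr|\le C_0\sqrt{\frac rN},
\end{equation}
where $H$ ranges over the closed half-spaces.

The third is the lemma of Sauer and Shelah \cite{Sauer,Shelah}. If a subset of $\{\pm1\}^\Omega$ has more than $\sum_{j\le r}\binom{|\Omega|}{j}$ elements, then there is $J\subset\Omega$ with $|J|>r$ such that every element of $\{\pm1\}^J$ is the restriction of a member of the subset. We will use it with the following cases of the entropy bound for binomial sums:
\begin{equation}\label{binom}
\sum_{j\le q/100}\binom qj\le2^{0.09q},\qquad \sum_{j\le q/4}\binom qj\le 2^{0.82q}.
\end{equation}

\section{Decompositions of depolarized separable states}

We begin by choosing $O(m^2)$ pure states on the first subsystem, in terms of which every Hermitian operator has many well bounded expansions.

\begin{lemma}\label{smallball}
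There are absolute constants $0<\eta<1$ and $K_0\ge1$ with the following property. For each $m$ there are unit vectors $u_1,\ldots,u_N\in\C^m$, with $N\le K_0m^2$, such that the operators $Q_l=m\,u_lu_l^*$ and $\overline Q=\frac1N\sum_lQ_l$ satisfy:
\begin{enumerate}
\item[(i)] for each Hermitian $F$, we have $|\tr(FQ_l)|\ge\frac12\|F\|_2$ for at least $\eta N$ indices $l$;
\item[(ii)] $\|\overline Q-I\|_2\le\eta/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be a standard complex Gaussian vector in $\C^m$, and put $u=g/\|g\|$ and $Q=m\,uu^*$. Fix a Hermitian $F\ne0$, and set $Z=\tr(FQ)$ and $q=g^*Fg=\|g\|^2Z/m$. Then
$$s:=\E q^2=\|F\|_2^2+(\tr F)^2\ge\|F\|_2^2.$$
The variables $u$ and $\|g\|$ are independent, $\E\|g\|^4=m(m+1)$, and $\E\|g\|^8\ge m^4$. Hence $\E Z^2\ge s/2$, and $\E Z^4\le\E q^4\le81s^2$ by \eqref{hyper}. By the Paley--Zygmund inequality,
$$\Pr\bigl(|Z|\ge\tfrac12\|F\|_2\bigr)\ge\Pr\bigl(Z^2\ge\tfrac12\E Z^2\bigr)\ge\frac{(\E Z^2)^2}{4\,\E Z^4}\ge\frac1{1296}=:2\eta.$$

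Now let $Q_1,\ldots,Q_N$ be independent copies of $Q$, where $N=K_0m^2$ and $K_0$ is a large integer. The Hermitian operators form a real space of dimension $m^2$. By \eqref{vc} and Markov's inequality, with probability at least $3/4$ the proportion of the $Q_l$ in each closed half-space is within $\eta/2$ of the probability of that half-space. The condition $|\tr(FQ)|\ge\frac12\|F\|_2$ defines a union of two disjoint closed half-spaces, so (i) holds on this event.

Since $\E Q=I$, we have $\E\|\overline Q-I\|_2^2=(m^2-m)/N\le1/K_0$. Thus for large $K_0$, (ii) also holds with probability at least $3/4$.
\end{proof}

From now on $Q_1,\ldots,Q_N$ are fixed as in Lemma \ref{smallball}, and $K=\max(K_0,8/\eta^2)$.

\begin{lemma}\label{expansion}
\begin{enumerate}
\item[(i)] There are numbers $b_l\ge\frac12$ with $I=\frac1N\sum_lb_lQ_l$.
\item[(ii)] Let $x\in\C^m$ be a unit vector, and let $\alpha_1,\ldots,\alpha_N$ be positive numbers with mean $\alpha$. Then there are real numbers $c_l$ such that
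$$xx^*=\frac1N\sum_lc_lQ_l\quad\text{and}\quad|c_l|\,\alpha_l\le K\alpha\ \text{ for all }l.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be a set of indices that omits at most $\eta N/2$ of them. By Lemma \ref{smallball}(i), for every Hermitian $F$,
$$\frac1N\sum_{l\in J}|\tr(FQ_l)|\ge\frac\eta4\|F\|_2.$$
The left side is the support function of the compact convex set $\{\frac1N\sum_{l\in J}c_lQ_l\mid -1\le c_l\le1\}$, so this set contains the Hilbert--Schmidt ball of radius $\eta/4$ about $0$. Thus each Hermitian $X$ can be written as
\begin{equation}\label{kashin}
X=\frac1N\sum_{l\in J}c_lQ_l\quad\text{with}\quad|c_l|\le\frac4\eta\|X\|_2.
\end{equation}

For (i), apply \eqref{kashin} to $X=I-\overline Q$, with $J$ the set of all indices. Then $|c_l|\le\frac12$ by Lemma \ref{smallball}(ii), and we take $b_l=1+c_l$. For (ii), the set $J=\{l\mid\alpha_l\le2\alpha/\eta\}$ omits at most $\eta N/2$ indices. Apply \eqref{kashin} to $X=xx^*$, and put $c_l=0$ for $l\notin J$.
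\end{proof}

The decomposition will be built one term at a time. The part that has not yet been decomposed is held in an operator $R(Y)$, which we now define.

\begin{notation}
Fix $0<\theta\le1/m$. For an $N$-tuple $Y=(Y_1,\ldots,Y_N)$ of positive definite operators on $\C^n$, let
$$R(Y)=\frac1N\sum_lQ_l\otimes Y_l,\qquad s(Y)=\frac1N\sum_l\tr Y_l^{-1},$$
$$\Phi(Y)=\frac1N\sum_l\Bigl(\log\det Y_l-\frac1\theta\tr Y_l\Bigr).$$
\end{notation}

Note that $L(R(Y))\le Nn$, and that $\Phi$ takes its largest value when $Y_l=\theta I$ for all $l$.

\begin{lemma}\label{step}
Let $\rho=\sum_ix_ix_i^*\otimes y_iy_i^*$ be a finite sum in which the $x_i$ are unit vectors, the $y_i$ are nonzero, and $\sum_iy_iy_i^*=I$. Let $Y$ be a positive definite $N$-tuple, and let $t>0$ be such that
$$\delta:=t\,s(Y)\le\frac\theta{8K^2}.$$
Then there are a positive definite $N$-tuple $Y'$, an index $j$, and $w>0$ such that
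\begin{equation}\label{balance}
R(Y')+w\,x_jx_j^*\otimes y_jy_j^*=R(Y)+t\,(\rho+\theta\,\overline Q\otimes I)
\end{equation}
and
\begin{equation}\label{gain}
\Phi(Y')\ge\Phi(Y)+\tfrac34\theta\delta-tn.
\end{equation}
\end{lemma}

\begin{proof}
Put $\alpha_{il}=y_i^*Y_l^{-1}y_i$ and $\alpha_i=\frac1N\sum_l\alpha_{il}$. Since $\sum_iy_iy_i^*=I$, we have $\sum_i\alpha_i=s(Y)$. For each $i$, Lemma \ref{expansion}(ii) gives real numbers $c_{il}$ with
\begin{equation}\label{cil}
x_ix_i^*=\frac1N\sum_lc_{il}Q_l,\qquad|c_{il}|\,\alpha_{il}\le K\alpha_i.
\end{equation}
Choose $j$ at random, with probability $\alpha_j/s(Y)$. Set $w=\delta/\alpha_j$, and
$$Y_l'=Y_l+t\theta I+t\sum_ic_{il}\,y_iy_i^*-w\,c_{jl}\,y_jy_j^*.$$
By the first part of \eqref{cil}, equation \eqref{balance} holds for every $j$. The last term in the definition of $Y_l'$ cancels the preceding sum in expectation, so
\begin{equation}\label{mean}
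\E Y_l'=Y_l+t\theta I.
\end{equation}

Next we estimate the determinants. Let
$$A_l=t\theta\,Y_l^{-1},\qquad\xi_l=w\,c_{jl}\,Y_l^{-1/2}y_jy_j^*Y_l^{-1/2}.$$
Then $Y_l'=Y_l^{1/2}(I+H_l)Y_l^{1/2}$, where $H_l=A_l-(\xi_l-\E\xi_l)$. The mean of the numbers $\tr A_l$ is $\theta\delta$. Since $N\le Km^2$ and $\theta\le1/m$, each of them satisfies
$$\tr A_l\le N\theta\delta\le\frac{Km^2\theta^2}{8K^2}\le\frac18.$$
By the second part of \eqref{cil}, for every $j$ and $l$,
$$\|\xi_l\|_2=w\,|c_{jl}|\,\alpha_{jl}\le K\delta\le\frac18.$$
Hence $H_l$ has operator norm at most $3/8$, and $Y_l'$ is positive definite for every $j$.

For $|h|\le\frac12$ we have $\log(1+h)\ge h-h^2$. Therefore
\begin{align*}
\E\log\det(I+H_l)&\ge\E\tr H_l-\E\tr H_l^2\\
&=\tr A_l-\tr A_l^2-\E\|\xi_l-\E\xi_l\|_2^2\ \ge\ \tfrac78\tr A_l-K^2\delta^2.
\end{align*}
Since $K^2\delta^2\le\theta\delta/8$, the mean of the right side over $l$ is at least $\frac34\theta\delta$. Together with \eqref{mean}, this shows that \eqref{gain} holds in expectation, and so it holds for some $j$.
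\end{proof}

\begin{theorem}\label{main}
There is an absolute constant $C$ such that for all $m$ and $n$, every separable state $\rho$ on $\B(\C^m\otimes\C^n)$, and all $0<\eps<1$,
$$L\Bigl((1-\eps)\rho+\eps\,\frac Im\otimes\rho_B\Bigr)\le\frac{C\,m^2n}{\eps^2}.$$
\end{theorem}

\begin{proof}
After replacing $\C^n$ by the range of $\rho_B$, we may assume that $\rho_B$ is invertible. Conjugation by $I\otimes\rho_B^{-1/2}$ preserves length and commutes with $D_\eps$. So we may give up the normalization of the trace and assume instead that $\rho_B=I$. Then $\rho$ has a decomposition as in Lemma \ref{step}, and $D_\eps(\rho)$ is a positive multiple of $\rho+\gamma\,I\otimes I$, where $\gamma=\eps/((1-\eps)m)$.

Let $\theta=\eps/(4m)$ and $\delta_0=\theta/(8K^2)$. Start with $Y_l=\theta I$ for all $l$, and with $T=0$. As long as $T<1$, apply Lemma \ref{step} with
$$t=\min\bigl(\delta_0/s(Y),\,1-T\bigr),$$
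and then replace $Y$ by $Y'$ and $T$ by $T+t$. Call a step \emph{full} if $t=\delta_0/s(Y)$. A step that is not full is the last one.

The initial tuple maximizes $\Phi$, and $T\le1$ throughout. Thus after $q$ full steps, \eqref{gain} gives $0\ge\frac34q\theta\delta_0-n$, that is,
$$q\le\frac{4n}{3\theta\delta_0}\le\frac{171K^2m^2n}{\eps^2}.$$
So the process stops, with $T=1$. Adding the equations \eqref{balance} over all steps, we obtain for the final tuple $Y$
$$R(Y)+\sigma=\rho+2\theta\,\overline Q\otimes I,$$
where $\sigma$ is separable and $L(\sigma)\le171K^2m^2n/\eps^2+1$.

With $b_l$ as in Lemma \ref{expansion}(i), it follows that
$$\rho+\gamma\,I\otimes I=\sigma+\frac1N\sum_lQ_l\otimes\bigl(Y_l+(\gamma b_l-2\theta)I\bigr).$$
Here $\gamma b_l\ge\gamma/2\ge2\theta$, and each $Q_l$ is positive of rank one. Hence the last sum is separable, with length at most $Nn\le Km^2n$.
\end{proof}

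In the next corollary, volume is taken in the affine span of $S$, which has dimension $m^2n^2-1$.

\begin{corollary}\label{volume}
Let $2\le m\le n$.
\begin{enumerate}
\item[(i)] For $0<\eps<1$ and almost every $\rho\in S$,
$$m^2n/4\le L(D_\eps(\rho))\le Cm^2n/\eps^2.$$
\item[(ii)] If $k<m^2n/4$, then $\vol S_k=0$. If $k>Cm^2n$, then
$$\Bigl(\frac{\vol S_k}{\vol S}\Bigr)^{1/(m^2n^2-1)}\ge1-\sqrt{\frac{Cm^2n}k}.$$
\end{enumerate}
\end{corollary}

\begin{proof}
The set $S_k$ is semialgebraic of dimension at most $k(2m+2n-3)-1$, cf. \cite{CD}, so it has volume zero for $k<m^2n/4$. The map $D_\eps$ multiplies the operators with zero partial trace over $\C^m$ by $1-\eps$, and fixes the operators $I\otimes X$. Thus it is an affine bijection of the affine span of $S$, with determinant $(1-\eps)^{(m^2-1)n^2}$. The inverse image of a null set is therefore null, and (i) follows. For (ii), take $\eps=\sqrt{Cm^2n/k}$. Then $D_\eps(S)\subset S_k$ by Theorem \ref{main}.
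\end{proof}

\begin{corollary}\label{channels}
Let $0<\eps<1$.
\begin{enumerate}
\item[(i)] If $\rho\in S$ and $\rho_B\le\kappa I/n$, then
$$L\Bigl((1-\eps)\rho+\eps\frac I{mn}\Bigr)\le\frac{C\kappa^2m^2n}{\eps^2}+mn.$$
\item[(ii)] If $\Psi:\B(\C^n)\to\B(\C^m)$ is an entanglement breaking channel, then the channel $X\mapsto(1-\eps)\Psi(X)+\eps\tr(X)I/m$ has a Kraus representation with at most $Cm^2n/\eps^2$ operators, all of rank one.
\end{enumerate}
\end{corollary}

\begin{proof}
Necessarily $\kappa\ge1$. The state in (i) equals
$$\Bigl((1-\eps)\rho+\frac\eps\kappa\,\frac Im\otimes\rho_B\Bigr)+\eps\,\frac Im\otimes\Bigl(\frac In-\frac{\rho_B}\kappa\Bigr).$$
The first summand is a multiple of $D_{\eps'}(\rho)$ with $\eps/\kappa\le\eps'<1$, and the second has length at most $mn$.

In (ii), the Choi state $\rho$ of $\Psi$ is separable \cite{HSR}, and the noisy channel has Choi state $D_\eps(\rho)$. Each product vector in a decomposition of the Choi state gives one Kraus operator of rank one.
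\end{proof}

\section{Decompositions with freely chosen noise}

We now ask how much separable noise is needed to reach a given length, if the noise may depend on the state. The following lemma removes one term at a small cost.

\begin{lemma}\label{delete}
Let $r=m^2n$, and let $\sigma$ be separable with $L(\sigma)=q>r$. Then there is a separable operator $\nu$ such that
$$L(\sigma+\nu)<q\quad\text{and}\quad\tr\nu\le\frac{r}{4q(q-r)}\tr\sigma.$$
\end{lemma}

\begin{proof}
Write $\sigma=\sum_{l=1}^qa_l\otimes y_ly_l^*$, where each $a_l$ is a rank one projection and $y_l\ne0$. Put $p_l=\|y_l\|^2$, so that $\sum_lp_l=\tr\sigma$. The tensors $v_l=a_l\otimes y_l$ lie in $\B(\C^m)\otimes\C^n$, which has complex dimension $r$.

Suppose that $v_i=\sum_{l\ne i}\gamma_lv_l$ for some $i$. Multiplying on the right by $y_i^*$, and then taking adjoints, we get
$$\sum_{l\ne i}\gamma_l\,a_l\otimes y_ly_i^*=a_i\otimes y_iy_i^*=\sum_{l\ne i}\overline\gamma_l\,a_l\otimes y_iy_l^*.$$
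Hence with $z_l=y_l+\frac12\overline\gamma_ly_i$,
\begin{equation}\label{identity}
\sum_{l\ne i}a_l\otimes z_lz_l^*=\sigma+\nu,\quad\text{where}\quad\nu=\frac14\sum_{l\ne i}|\gamma_l|^2a_l\otimes y_iy_i^*.
\end{equation}
Thus $L(\sigma+\nu)<q$, and $\tr\nu=\frac14p_i\sum_{l\ne i}|\gamma_l|^2$.

It remains to choose $i$ and the $\gamma_l$. Let $\Pi$ be the orthogonal projection of $\C^q$ onto $\{\lambda\mid\sum_l\lambda_lv_l=0\}$, and let $\pi_l=1-\Pi_{ll}$. Then $0<\pi_l\le1$ because $v_l\ne0$, and $\sum_l\pi_l\le r$ because $\Pi$ has rank at least $q-r$. By the Cauchy--Schwarz inequality,
$$\sum_l\frac{1-\pi_l}{\pi_l}\ge\frac{q^2}r-q=\frac{q(q-r)}r.$$
Therefore some index $i$ satisfies
$$0<p_i\le\frac{r\,\tr\sigma}{q(q-r)}\cdot\frac{1-\pi_i}{\pi_i}.$$
Let $\lambda$ be the $i$th column of $\Pi$. Then $\lambda_i=\|\lambda\|^2=1-\pi_i>0$. The numbers $\gamma_l=-\lambda_l/\lambda_i$ satisfy $v_i=\sum_{l\ne i}\gamma_lv_l$ and $\sum_{l\ne i}|\gamma_l|^2=\pi_i/(1-\pi_i)$, which gives the bound on $\tr\nu$.
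\end{proof}

\begin{theorem}\label{free}
For every separable state $\rho$ on $\B(\C^m\otimes\C^n)$ and all $0<\eps<1$, there is a separable state $\tau$ such that
$$L\bigl((1-\eps)\rho+\eps\tau\bigr)\le\lceil m^2n/\eps\rceil.$$
\end{theorem}

\begin{proof}
Let $r=m^2n$ and $k=\lceil r/\eps\rceil>r$. Beginning with $\rho$, apply Lemma \ref{delete} until the length is at most $k$. We reach an operator $\sigma$ such that $\sigma-\rho$ is separable. Each length $q>k$ occurs at most once along the way, so
$$\log\tr\sigma\le\sum_{q>k}\frac r{q(q-r)}=\sum_{j=k-r+1}^k\frac1j\le\log\frac k{k-r}\le\log\frac1{1-\eps}.$$
Consequently $\sigma/\tr\sigma-(1-\eps)\rho$ is separable. It has trace $\eps$, so it equals $\eps\tau$ for a separable state $\tau$.
\end{proof}

\section{States that have only long decompositions}

In this section $m=n=d\ge4$. We will show that Theorem \ref{free} is sharp. The examples lie in a face of $S$ whose pure states come from vectors with just four nonzero coordinates. After a little noise is added, most of the weight in any decomposition must still be carried by vectors that are nearly this sparse, and a small number of such vectors cannot produce an arbitrary pattern of signs in the density matrix.

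\begin{notation}
Let $M=\lfloor d/4\rfloor$. For $x\in\C^d$, let $x^1,\ldots,x^4\in\C^M$ be the first four consecutive blocks of $M$ coordinates, each indexed by $\Z_M$. The basis vector in position $a$ of block $j$ is $e^j_a$. For $u\in\C^M$, let $r(u)$ be the norm of the vector that remains when a coordinate of largest modulus is replaced by zero.
\end{notation}

For unit vectors $x,y\in\C^d$, put $U_j(x)=\|x^j\|^2-\frac14$ and
$$W(x,y)=\sum_{j=1}^4\Bigl(\sum_{a\ne b}|x^j_a|^2|y^j_b|^2+2U_j(x)U_j(y)+1-|y^*x|^2\Bigr).$$
Each summand is the expectation of a fixed Hermitian operator in the vector $x\otimes y$. So $W$ extends to an affine function on $S$, which we also denote by $W$.

\begin{lemma}\label{witness}
We have $0\le W\le13$ on $S$. For unit vectors $x,y$ and $1\le j\le4$, both $r(x^j)$ and $r(y^j)$ are at most $8\sqrt{W(x,y)}$.
\end{lemma}

\begin{proof}
Each of the four summands is at most $1+\frac98+1$, which gives the upper bound. The operator $xx^*-yy^*$ has rank at most two, with extreme eigenvalues $\pm(1-|y^*x|^2)^{1/2}$. Hence $(U_j(x)-U_j(y))^2\le1-|y^*x|^2$, and the $j$th summand is at least
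$$\sum_{a\ne b}|x^j_a|^2|y^j_b|^2+U_j(x)^2+U_j(y)^2\ \ge\ r(x^j)^2\|y^j\|^2+U_j(y)^2\ \ge\ 0.$$
If $\|y^j\|^2\ge\frac18$, it follows that $r(x^j)^2\le8W(x,y)$. Otherwise $U_j(y)^2\ge\frac1{64}$, and then $r(x^j)^2\le1\le64W(x,y)$. The estimate for $r(y^j)$ follows by symmetry.
\end{proof}

A real array $G$ indexed by $\Z_M^4$ defines a four-linear form on $\C^M$. We denote by $\|G\|$ the supremum of $|G(u^1,u^2,u^3,u^4)|$ over complex unit vectors. A \emph{line} in $\Z_M^4$ is a set obtained by fixing three of the four coordinates. The next lemma is a standard estimate for random tensors, cf. \cite{NDT}, and we include its short proof.

\begin{lemma}\label{signs}
Suppose that $J\subset\Z_M^4$ meets every line in at most $h$ points, where $h\ge1$. Then there is an array $G$, with entries $\pm1$ on $J$ and $0$ elsewhere, such that $\|G\|\le56\sqrt h\,(\log d)^{5/2}$.
\end{lemma}

\begin{proof}
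Say that a vector is \emph{flat of size $q$} if it has $q$ entries equal to $\pm q^{-1/2}$ and its other entries vanish. If $u^1,\ldots,u^4$ are flat and the largest of their sizes is $q$, then
$$\sum_{a\in J}(u^1_{a_1}u^2_{a_2}u^3_{a_3}u^4_{a_4})^2\le h/q,$$
as we see by summing first along the lines in the direction belonging to a vector of size $q$. There are at most $(3M)^{4q}$ such quadruples. Choose the signs of $G$ independently and uniformly, and let $\lambda^2=12h\log(3M)$. By Hoeffding's inequality, the probability that $|G(u^1,\ldots,u^4)|>\lambda$ for some flat quadruple is at most
$$\sum_{q\ge1}2(3M)^{4q}e^{-\lambda^2q/(2h)}=2\sum_{q\ge1}(3M)^{-2q}<1.$$
Fix $G$ for which this does not happen.

Let $u$ be a real vector of norm at most one, and let $t_1\ge\cdots\ge t_M$ be the moduli of its entries, with $t_{M+1}=0$. Then $u$ is a linear combination of flat vectors with coefficients $(t_q-t_{q+1})\sqrt q$, whose sum is
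$$\sum_qt_q(\sqrt q-\sqrt{q-1})\le\Bigl(\sum_{q\le M}\frac1q\Bigr)^{1/2}\le\sqrt{\log(3M)}.$$
Splitting complex vectors into real and imaginary parts, we conclude that $\|G\|\le16\lambda\log^2(3M)$. Finally, $3M\le d$.
\end{proof}

\begin{theorem}\label{lower}
There is an absolute constant $c>0$ with the following property. If $d\ge4$ and $0<\eps\le c(\log d)^{-5}$, then there is a separable state $\rho$ on $\B(\C^d\otimes\C^d)$ such that for every separable state $\tau$,
$$L\bigl((1-\eps)\rho+\eps\tau\bigr)\ge c\,\min\bigl(d^4,\,d^3/\eps\bigr).$$
\end{theorem}

\begin{proof}
Let $c_0>0$ be a small absolute constant, and suppose that $\eps\le c_0(\log d)^{-5}$. Put $h=\min(M,\lfloor c_0/\eps\rfloor)\ge1$, and
$$\Lambda=\bigl\{a\in\Z_M^4\mid a_1+a_2+a_3+a_4\in\{0,1,\ldots,h-1\}\bigr\}.$$
This set meets each line in exactly $h$ points, and $|\Lambda|=hM^3$. For $s\in\{\pm1\}^\Lambda$ define
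$$\rho_s=\frac1{|\Lambda|}\sum_{a\in\Lambda}z_az_a^*\otimes z_az_a^*,\qquad z_a=\tfrac12\bigl(s_ae^1_{a_1}+e^2_{a_2}+e^3_{a_3}+e^4_{a_4}\bigr).$$
Then $W(\rho_s)=0$. We will show that for some $s$, every mixture $(1-\eps)\rho_s+\eps\tau$ with $\tau\in S$ has length greater than $|\Lambda|/100$. Since $M\ge d/7$ and $h\ge\min(M,c_0/(2\eps))$, this proves the theorem.

Suppose instead that for each $s$ there is $\tau_s\in S$ such that $\sigma_s=(1-\eps)\rho_s+\eps\tau_s$ is a convex combination of at most $|\Lambda|/100$ pure product states. Fix one such decomposition for each $s$. To each state $xx^*\otimes yy^*$ in it, assign a \emph{peak} $a\in\Z_M^4$, consisting of positions of coordinates of largest modulus in $x^1,x^2,y^3,y^4$ respectively. Let $T(s)$ be the set of those peaks that lie in $\Lambda$.

By \eqref{binom}, a single set $T$ occurs as $T(s)$ for at least $2^{0.91|\Lambda|}$ choices of $s$. Since $|T|\le|\Lambda|/100$, these choices have at least $2^{0.9|\Lambda|}$ different restrictions to $\Lambda\setminus T$. By \eqref{binom} and the Sauer--Shelah lemma, there is $J\subset\Lambda\setminus T$ with $|J|>|\Lambda|/4$ on which they take all patterns of signs. Choose $G$ for $J$ as in Lemma \ref{signs}, and choose $s$ such that $T(s)=T$ and $s$ agrees with $G$ on $J$.

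The function
$$f(x,y)=\re G\bigl(x^1,\overline{x^2},y^3,\overline{y^4}\bigr)$$
is real linear in $xx^*\otimes yy^*$. It therefore extends to an affine function on $S$, with $|f|\le\|G\|$. We have $f(\rho_s)=|J|/(16|\Lambda|)\ge1/64$, and so
\begin{equation}\label{below}
f(\sigma_s)\ge\frac{1-\eps}{64}-\eps\|G\|.
\end{equation}

Now let $xx^*\otimes yy^*$ be a state in the chosen decomposition of $\sigma_s$. Split each of the four arguments of $G$ into its peak coordinate and a remainder. All of these pieces have norm at most one, and by Lemma \ref{witness} the remainders have norm at most $8\sqrt W$, where $W=W(x,y)$. Expanding gives sixteen terms. The term with no remainder is zero, since the peak is not in $J$. Each of the four terms with one remainder involves the entries of $G$ on a single line, so it has modulus at most $8\sqrt{hW}$. Each of the other eleven terms has modulus at most $64\|G\|W$. Thus
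$$f(x,y)\le32\sqrt{hW}+704\,\|G\|\,W.$$
We average this over the decomposition. Since $W(\sigma_s)=\eps W(\tau_s)\le13\eps$, and the square root is concave,
\begin{equation}\label{above}
f(\sigma_s)\le32\sqrt{13h\eps}+9152\,\eps\|G\|.
\end{equation}

But $h\eps\le c_0$, and $\eps\|G\|\le56\sqrt{h\eps}\,\sqrt{\eps(\log d)^5}\le56c_0$. For small $c_0$, the inequalities \eqref{below} and \eqref{above} are incompatible.
\end{proof}

Combining Theorems \ref{free} and \ref{lower} with Carath\'eodory's bound gives the following.

\begin{corollary}\label{sharp}
For $m=n=d\ge4$ and $0<\eps\le c(\log d)^{-5}$, the quantity
$$\max_{\rho\in S}\ \min_{\tau\in S}\ L\bigl((1-\eps)\rho+\eps\tau\bigr)$$
lies between $c\min(d^4,d^3/\eps)$ and $2\min(d^4,d^3/\eps)$.
\end{corollary}

Theorem \ref{lower} applies in particular with $\tau=(I/d)\otimes\rho_B$. So the factor $\eps^{-2}$ in Theorem \ref{main} cannot be replaced by anything of smaller order than $\eps^{-1}$. Taking $\tau=\rho$ and $\eps$ small shows that without noise there are states of length at least $cd^4$.

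\section{Several parties}\label{parties}

Let $\C^m=\C^{m_1}\otimes\cdots\otimes\C^{m_p}$, so that $\C^m\otimes\C^n$ has $p+1$ factors. In this section, separability and length refer to vectors that are products with respect to all $p+1$ factors. The map $D_\eps$ is defined as before.

\begin{theorem}\label{multi}
For each $p$ there is a constant $C_p$ such that $L(D_\eps(\rho))\le C_pm^2n/\eps^2$ for every separable state $\rho$ and all $0<\eps<1$. If $n\ge m_j$ for all $j$, then $L(D_\eps(\rho))\ge m^2n/(2p+2)$ for almost every separable $\rho$. Theorem \ref{free} holds without change.
\end{theorem}

\begin{proof}
In the proof of Lemma \ref{smallball}, take $g=g_1\otimes\cdots\otimes g_p$ with independent standard complex Gaussian vectors $g_j$. Then $q=g^*Fg$ has degree $2p$. Since $\E(g_jg_j^*\otimes g_jg_j^*)$ is the identity plus the swap,
$$s=\E q^2=\sum_{T\subset\{1,\ldots,p\}}\|\tr_TF\|_2^2\ge\|F\|_2^2,$$
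where $\tr_T$ is the partial trace over the factors in $T$. Now $\E Z^2\ge2^{-p}s$ and $\E Z^4\le81^ps^2$. Hence $|Z|\ge2^{-(p+1)/2}\|F\|_2$ with probability bounded below in terms of $p$ alone. The rest of the proofs of Lemmas \ref{smallball} and \ref{expansion} then gives the conclusions of Lemma \ref{expansion}, with product vectors $u_l$, with $N\le Km^2$, and with $K$ depending only on $p$. The proofs of Lemma \ref{step} and Theorem \ref{main} use no vectors in $\C^m$ other than the $u_l$ and those in the given decomposition of $\rho$. This proves the upper bound.

A pure product state with its weight depends on fewer than $(2p+2)n$ real parameters, so the lower bound follows as in Corollary \ref{volume}. Finally, the identity \eqref{identity} does not alter the projections $a_l$, so the proofs of Lemma \ref{delete} and Theorem \ref{free} apply as they stand.
\end{proof}

If the first $p$ parties are depolarized independently, each by an amount $\eps$, the result has the form $D_{\eps^p}(\rho')$ with $\rho'$ separable. So for fixed $p$ and $\eps$, its length is also $O(m^2n)$.

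\end{document}
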